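# On the last degree in which the Poincaré lemma for $\bar\partial_M$ fails

Claude

*Autonomous unpublished manuscript*

*Keywords:* Poincaré lemma, tangential Cauchy–Riemann complex. *Subject classification:* 32V05, 35N15.

## §1 Introduction

Our aim is to find a degree in which the Poincaré lemma fails at a point $x_0$ of a locally embeddable $CR$ manifold $M$ of type $(n,k)$, with no regularity or rank assumption on the Levi form.

Let $e(\xi)$ be the number of positive eigenvalues of the Levi form $\mathcal L_\xi$. Andreotti, Fredricks and Nacinovich [AFN] proved that the lemma fails in degree $e(\xi_0)$ when $\mathcal L_{\xi_0}$ is nondegenerate. Hill and Nacinovich [HN2, Theorems 5.1, 5.2] extended this to *regular* points $\xi_0$ of the characteristic bundle. Without regularity they showed only that data on a ball of radius $r$ need not have primitives on a ball of radius $Cr^{3/2}$. Later work treats rates of shrinking in locally integrable structures [Ni] and, for nondegenerate Levi forms, ultradistributions [MN] and abstract $CR$ manifolds [BHN2].

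Failure at nearby points does not in general pass to the limit (see §7). We show that it does for the largest index. Let $e^*(x_0)$ be the largest value taken by $e$ over points arbitrarily close to $x_0$. Unless $M$ is Levi flat near $x_0$, *the Poincaré lemma always fails at $x_0$ in degree $e^*(x_0)$*. The obstruction is infinite dimensional, and it persists for hyperfunction solutions. For hypersurfaces and rigid manifolds the analogous statement holds for each codirection separately (Theorem 5.1). These results, and the main theorems of [HN2], are special cases of one criterion (Theorem 5.2).

One would like to know that $e^*(x_0)$ is exactly the last degree of failure. For hyperfunction solutions this is true (Theorem 5.3). For smooth solutions we prove the converse in top degree: the lemma holds in degree $n$ if and only if no Levi form near $x_0$ is definite (Theorem 5.4). The necessity of this condition is known. Its sufficiency was suggested by Cordaro and Treves [CT]; see also the conjecture recalled at the end of [MN]. (A manuscript of Brinkschulte on top-degree exactness is cited in [BHN2]; we have not seen it.)

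In intermediate degrees the smooth converse is known under additional hypotheses [N], [ABZ]. We show that in general it is false (Theorem 6.1). Finally, in §7 we show that the exponent $3/2$ of [HN2] is optimal.

We do not know whether, for $k\ge2$, Theorem 5.1 holds for codirections outside the four cases listed there. We also leave open the smooth converse for real analytic $M$.

## §2 A priori estimates and vanishing theorems

We shall use the following known results. The notation for the $\bar\partial_M$-complex is that of [HN2, §3].

**Theorem 2.1** ([AFN], [HN2, Theorems 2.4, 2.5]). *Suppose that every germ at $x_0$ of a smooth $\bar\partial_M$-closed $(0,q)$-form has a distribution primitive. Then for each open $\omega\ni x_0$ there are a compact neighborhood $K_1\subset\omega$ of $x_0$, a compact $K\subset\omega$, and constants $l,C$ such that*
$$\Big|\int_M f\wedge g\Big|\le C\|f\|_{C^l(K)}\|\bar\partial_Mg\|_{C^l}\tag{2.1}$$
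*for all smooth closed $(0,q)$-forms $f$ on $\omega$ and all smooth $(n+k,n-q)$-forms $g$ supported in $K_1$.*

**Theorem 2.2** (see [MV], in particular 26.1). *A continuous linear map $A$ between Fréchet spaces is onto if and only if preimages of bounded sets under ${}^tA$ are bounded. If $A$ is onto, every null sequence in its target is the image of a null sequence.*

For a real function $u$ we write $\operatorname{Lev}u(z;v)=\sum u_{\alpha\bar\beta}(z)v^\alpha\bar v^\beta$.

**Theorem 2.3** ([AG]). *Let $\Omega\subset\mathbb C^N$ be open, with a smooth exhaustion function $u$ such that $\operatorname{Lev}u$ has at least $N-q$ positive eigenvalues everywhere. Then $H^j(\Omega,\mathcal F)=0$ for all $j>q$ and all coherent sheaves $\mathcal F$.*

## §3 Preliminaries on $CR$ manifolds and weak exactness

Put $N=n+k$, with $k\ge1$. We take $x_0=0$ and $M=\{\rho=0\}\subset\mathbb C^N$, where $\rho=(\rho_1,\dots,\rho_k)$ is smooth and real and $\partial\rho_1\wedge\dots\wedge\partial\rho_k\ne0$. The letter $B$ denotes a small ball $\{|z|<R\}$.

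For $\lambda\in\mathbb R^k$ let $\rho_\lambda=\sum\lambda_j\rho_j$. The characteristic covectors at $x\in M$ are the $\xi=d^c\rho_\lambda(x)$, and $\mathcal L_\xi$ is the restriction of $\operatorname{Lev}\rho_\lambda(x)$ to $T^{1,0}_xM$. The nonzero ones form the bundle $\dot H^0M$. We set
$$e^*(\xi_0)=\limsup_{\xi\to\xi_0}e(\xi),\qquad e^*(x_0)=\max\{e^*(\xi_0):\xi_0\in\dot H^0_{x_0}M\}.$$
Then $e(\xi_0)\le e^*(\xi_0)\le n-e(-\xi_0)$. By compactness, $e\le e^*(x_0)$ over a neighborhood of $x_0$. We call $M$ *rigid* if one can take $\rho=\operatorname{Im}w-h(\zeta)$ in suitable coordinates $(\zeta,w)\in\mathbb C^n\times\mathbb C^k$.

Locally the complex $\mathcal Q^{p,*}_M$ is a direct sum of copies of $\mathcal Q^{0,*}_M$, so we consider only $p=0$. Let $[M]$ be the current of integration on $M$. A $\bar\partial_M$-closed $(0,q)$-form $f$, $q\ge1$, gives a $\bar\partial$-closed current $\hat f=[M]^{0,k}\wedge f$. In a ball $B'$ we can solve $\bar\partial S=\hat f$. The restriction of $S$ to $B'\setminus M$ defines a class, independent of the choice of $S$, in
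$$H^{q+k-1}(B'\setminus M,\mathcal O)\simeq H^{q+k}_M(B',\mathcal O).\tag{3.1}$$
This is the hyperfunction cohomology of $M\cap B'$ in degree $q$.

We call $f$ *weakly exact in $B'$* if this class vanishes. A form with a distribution primitive $v$ is weakly exact, since we may take $S=\pm[M]^{0,k}\wedge v$.

We say that the Poincaré lemma *fails strongly* in degree $q$ at $x_0$ if the germs of smooth closed $(0,q)$-forms, modulo those weakly exact near $x_0$, form an infinite dimensional space. In that case $\mathcal H^q_{\bar\partial_M}((x_0),\mathcal Q_M^{p,*})$ and its image in the cohomology of currents are infinite dimensional for $0\le p\le N$. These are the conclusions of the main theorems of [HN2].

## §4 Barriers for characteristic covectors

Let $x\in M\cap B$ and $\xi=d^c\rho_\lambda(x)\neq0$. A *$q$-barrier for $\xi$ in $B$* is a real function $u\in C^\infty(B)$ with the following properties.

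- **(B1)** $u\le0$ on $M\cap B$.
- **(B2)** $\operatorname{Lev}u$ has at most $q$ negative eigenvalues at each point of $B$.
- **(B3)** Near $x$ we have $\{u\le0\}\subset\{g\le0\}$, where $g$ is smooth, $g(x)=0$, $dg(x)=-d\rho_\lambda(x)$, and $\operatorname{Lev}g(x)$ has at least $k$ positive eigenvalues.

We shall use the functions $g_{\lambda,C}=-\rho_\lambda+C|\rho|^2$. On $M$,
$$\operatorname{Lev}g_{\lambda,C}=-\operatorname{Lev}\rho_\lambda+2C|\partial\rho|^2.\tag{4.1}$$
Suppose that $\mathcal L_\xi$ is negative definite on a subspace $E\subset T_x^{1,0}M$, and that $F$ is a complex complement of $T^{1,0}_xM$. Then (4.1) is positive definite on $E\oplus F$ for large $C$.

**Lemma 4.1.** *Let $\Gamma\subset\mathbb R^k$ be a cone such that $e(d^c\rho_\lambda(x))\le q$ for $\lambda\in\Gamma$ and $x\in M$ near $0$. There are $A>0$ and a ball $B$ such that, for $z\in B\setminus M$:*

(a) *if $-\rho(z)\in\Gamma$ and $\Psi=(1+A|z|^2)|\rho|^2$, then $\operatorname{Lev}\Psi(z)$ has at most $q$ negative eigenvalues;*

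(b) *if $\rho(z)\in\Gamma$, then $\operatorname{Lev}(A|z|^2-\log|\rho|^2)$ has at least $n-q+1$ positive eigenvalues at $z$.*

*Proof.* Let $d=|\rho(z)|$, and let $\lambda\in\Gamma$ with $|\lambda|=d$. Choose $x\in M$ with $|z-x|\le Cd$. Choose an $(n-q)$-dimensional subspace $E\subset T^{1,0}_xM$ on which $\operatorname{Lev}\rho_\lambda(x)\le0$. The space $V=E\oplus(T^{1,0}_xM)^\perp$ has dimension $N-q$. For $v=v'+v''\in V$ we have, with uniform constants,
$$\operatorname{Lev}\rho_\lambda(z;v)\le Cd|v''||v|+Cd^2|v|^2,\qquad |v''|\le C|\partial\rho_z(v)|+Cd|v|.$$
Hence, for some $C_0>0$,
$$2\operatorname{Lev}\rho_\lambda(z;v)\le|\partial\rho_z(v)|^2+C_0d^2|v|^2\qquad(v\in V).\tag{4.2}$$
Take $A=3C_0$, and take $B$ so small that $A|z|^2\le1/8$.

For (a) let $\lambda=-\rho(z)$. On $V$,
$$\operatorname{Lev}|\rho|^2=2|\partial\rho(v)|^2-2\operatorname{Lev}\rho_\lambda\ge|\partial\rho(v)|^2-C_0d^2|v|^2.$$
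The cross term in $\operatorname{Lev}\Psi$ has modulus at most
$$4A|z|d\,|v|\,|\partial\rho(v)|\le|\partial\rho(v)|^2+\tfrac12Ad^2|v|^2.$$
Thus $\operatorname{Lev}\Psi\ge(\frac12A-\frac98C_0)d^2|v|^2\ge0$ on $V$.

For (b) let $\lambda=\rho(z)$. The vectors $v\in V$ with $\partial\rho_z(v)\in\mathbb C\lambda$ form a space of dimension at least $n-q+1$. On it,
$$\operatorname{Lev}(-\log|\rho|^2)=d^{-2}\big(2|\partial\rho(v)|^2-2\operatorname{Lev}\rho_\lambda\big)\ge-C_0|v|^2.\qquad\square$$

**Proposition 4.2.** *Let $\xi_0=d^c\rho_{\lambda_0}(0)\ne0$ and $q=e^*(\xi_0)$. Assume one of the following:*

(i) $q=e^*(x_0)$;  (ii) $k=1$;  (iii) *$M$ is rigid*;  (iv) $q=n-e(-\xi_0)$.

*Then there is a ball $B$ in which every $\xi=d^c\rho_\lambda(x)$ near $\xi_0$ has a $q$-barrier.*

*Proof.* (i) Apply Lemma 4.1 with $\Gamma=\mathbb R^k$ and take $u=\Psi$. We have $\operatorname{Lev}\Psi\ge0$ on $M$, and $\{u\le0\}=M\cap B$. So $g=g_{\lambda,C}$ satisfies (B3) for large $C$.

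(ii) We may assume $\lambda_0=1$. Apply Lemma 4.1 with $\Gamma=\mathbb R_+$, and shrink $B$ so that $\Psi<1/2$. Put $u=e^{-1/\Psi}$ where $\rho<0$, and $u=0$ elsewhere. Since $e^{-1/t}$ is increasing and convex on $(0,1/2)$, (B2) holds. Moreover $\{u\le0\}=\{\rho\ge0\}$, and we again take $g=g_{\lambda,C}$.

(iii) Take $u=g=g_{\lambda,1}$. Then
$$\operatorname{Lev}u(z)=2|\partial\rho|^2-\operatorname{Lev}\rho_\mu(z),\qquad\mu=\lambda-2\rho(z).$$
The form $\operatorname{Lev}\rho_\mu$ involves only $\zeta$ and $d\zeta$. It therefore has as many positive eigenvalues as the Levi form at $d^c\rho_\mu(\zeta,ih(\zeta))$, a covector close to $\xi_0$. This gives (B2). Also $\operatorname{Lev}u>0$ on $\{d\zeta=0\}$, which gives (B3).

(iv) By (4.1), for large $C$ the form $\operatorname{Lev}g_{\lambda_0,C}(0)$ has at least $e(-\xi_0)+k=N-q$ positive eigenvalues. This persists for $z$ near $0$ and $\lambda$ near $\lambda_0$. Take $u=g=g_{\lambda,C}$. $\square$

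**Proposition 4.3.** *If $\xi_0\in\dot H^0_{x_0}M$ is regular in the sense of [HN2], it has an $e(\xi_0)$-barrier.*

*Proof.* Let $q=e(\xi_0)$ and let $d$ be the nullity of $\mathcal L_{\xi_0}$. By [HN2, Theorem 4.6] there are a $d$-dimensional complex manifold $W\subset M$ through $0$ and a real function $\sigma$ vanishing on $M$, such that $d^c\sigma(0)=\xi_0$ and all the $\partial\sigma/\partial z^\alpha$ are holomorphic on $W$. In coordinates $(z',z'')$ with $W=\{z''=0\}$, Taylor's formula gives
$$-\sigma+C|\rho|^2=\operatorname{Re}\ell(z)+Q(z'')+O(|z||z''|^2),$$
with $\ell$ holomorphic and $Q$ a real quadratic form.

For large $C$, the form $\operatorname{Lev}Q$ has at least $q$ negative and at least $N-d-q\ge k$ positive eigenvalues. As $z''\in\mathbb C^{N-d}$, these numbers are exact. So $u=g=\operatorname{Re}\ell+Q-\varepsilon|z''|^2$ is a $q$-barrier, once first $\varepsilon>0$ and then $B$ are small. $\square$

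## §5 The main theorems

Throughout, $M$ is a smooth locally embeddable $CR$ manifold of type $(n,k)$ and $x_0\in M$.

**Theorem 5.1.** *If $M$ is not Levi flat near $x_0$, the Poincaré lemma fails strongly at $x_0$ in degree $e^*(x_0)$.*

*More generally, let $\xi_0\in\dot H^0_{x_0}M$ and $q=e^*(\xi_0)\ge1$. The lemma fails strongly at $x_0$ in degree $q$ if $q=e^*(x_0)$, or $k=1$, or $M$ is rigid, or $q=n-e(-\xi_0)$.*

By Proposition 4.2, this follows from the next statement. By Proposition 4.3, so do the main theorems of [HN2] in positive degree, now with hyperfunction solutions allowed.

**Theorem 5.2.** *Let $1\le q\le n$. Let $\xi_j\in\dot H^0_{x_j}M$ be a sequence, possibly constant, with $x_j\to x_0$ and $e(\xi_j)\ge q$. If all the $\xi_j$ have $q$-barriers in one ball $B$, the Poincaré lemma fails strongly at $x_0$ in degree $q$.*

We also have two converses.

**Theorem 5.3.** *For $1\le q\le n$ the following are equivalent:*

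(a) $e^*(x_0)<q$;

(b) *$H^{j+k}_M(B,\mathcal O)=0$ for all $j\ge q$ and all small $B$;*

(c) *every germ at $x_0$ of a smooth $\bar\partial_M$-closed form of degree $j\ge q$ is weakly exact.*

**Theorem 5.4.** *The Poincaré lemma for smooth forms holds at $x_0$ in degree $n$ if and only if $e^*(x_0)<n$.*

**Corollary 5.5.** *The Poincaré lemma for smooth forms holds at $x_0$ in all positive degrees if and only if $M$ is Levi flat near $x_0$.*

The "only if" part is Theorem 5.1. Conversely, a Levi flat $M$ is locally $\mathbb C^n\times\mathbb R^k$ by the complex Frobenius theorem, and Dolbeault's lemma with parameters applies.

### Proof of Theorem 5.2

We use Gaussian forms as in [AFN] and [HN2], but only near $x_j$ and on a linear section. The barrier then lets us extend them to the fixed ball $B$. Extending cohomology classes from linear sections is a classical device; see [EV].

Let $\mathcal Z$ be the Fréchet space of smooth $(0,q)$-forms $f$ on $B$ such that $\bar\partial f$ vanishes to infinite order on $M$. Let $\mathcal Z_0$ be the subspace of those that are weakly exact in some ball about $0$. It suffices to show that $\dim\mathcal Z/\mathcal Z_0=\infty$.

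In Steps 1–3 we fix $j$, write $\xi_j=d^c\rho_\lambda(x)$, and take $u,g$ as in (B1)–(B3).

*Step 1: the section and the phases.* Choose a $q$-dimensional subspace $E\subset T^{1,0}_xM$ on which $\mathcal L_{\xi_j}>0$. Choose a $k$-dimensional subspace $F$ on which $\operatorname{Lev}g(x)>0$. After a small perturbation, $F$ is complementary to $T^{1,0}_xM$.

The affine space $P=x+(E\oplus F)$ is transversal to $M$ near $x$. Put $M'=M\cap P$. On $P$ we use linear coordinates $Z=(\zeta,w)\in E\times F$ centered at $x$, and write $d\zeta,d\bar\zeta,dw$ for the corresponding top exterior products. The form $d\bar\zeta\wedge d\zeta\wedge dw$ does not vanish on $T_xM'$.

Let $\psi$ and $\phi_0$ be the holomorphic Levi polynomials at $x$ of the restrictions to $P$ of $\rho_\lambda+C|\rho|^2$ and of $g$. Thus, for example,
$$g=\operatorname{Re}\phi_0+\operatorname{Lev}g(x;Z)+O(|Z|^3).$$
Put $\phi=\phi_0-\nu|\zeta|^2$. For large $C$ and $\nu$, both $\operatorname{Lev}(\rho_\lambda+C|\rho|^2)(x)$ and $\operatorname{Lev}g(x)+\nu|\zeta|^2$ are positive definite on $E\oplus F$. So there are $c>0$ and a ball $B_j=B(x,r)\Subset B$, with $r<1/j$, such that $P$ is transversal to $M$ in $\bar B_j$ and
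$$\operatorname{Re}\psi\le-c|Z|^2\ \text{ on }M'\cap\bar B_j,\qquad \operatorname{Re}\phi\le-c|Z|^2\ \text{ on }\{u\le0\}\cap P\cap\bar B_j.\tag{5.1}$$

Let $3\delta=cr^2/4$. Take $\chi\in C_0^\infty(P\cap B_j)$ equal to $1$ for $|Z|\le r/2$. For $\tau=1,2,\dots$ set
$$\Lambda_\tau(f)=\int_{M'}\chi e^{\tau\psi}f\wedge d\zeta\wedge dw,\qquad a_\tau=\chi e^{\tau\phi}d\bar\zeta.$$
The linear parts of $\phi$ and $\psi$ cancel. By (5.1) and (B1), the quadratic form $\phi+\psi$ has negative definite real part on $T_xM'$, so its Gaussian integral is nonzero. Rescaling by $\sqrt\tau$ and using dominated convergence, we get
$$\lim_{\tau\to\infty}\tau^{q+k/2}\Lambda_\tau(a_\tau)\ne0.\tag{5.2}$$

*Step 2: if $f\in\mathcal Z$ is weakly exact in $B_j$, then $e^{\delta\tau}\Lambda_\tau(f)$ is bounded.*

We can solve $\bar\partial S=\hat f$ in $B_j$ with $WF(S)$ contained in the conormal bundle of $M$. Indeed, let $\mathsf E$ be a fundamental solution of $\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$, and let $\theta_0\in C_0^\infty(B)$ equal $1$ near $\bar B_j$. By elliptic regularity, $S_0=\bar\partial^*(\mathsf E*\theta_0\hat f)$ has such a wave front set. The error $\hat f-\bar\partial S_0$ is smooth and closed in $B_j$, so a smooth correction of $S_0$ gives $S$.

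Off $M$, the current $S$ is smooth and exact. Hence $S=\bar\partial S_1$ there, with $S_1$ smooth. Let $\theta_1$ be a smooth function vanishing near $M$ and equal to $1$ where $|\rho|\ge\varepsilon$. Put $T=S-\bar\partial(\theta_1S_1)$. Then
$$\bar\partial T=\hat f,\qquad\operatorname{supp}T\subset\{|\rho|\le\varepsilon\},\qquad WF(T)=WF(S).$$
By transversality, $T$ can be pulled back to $P$ [H, Theorem 8.2.4], and $\bar\partial(T|_P)=[M']^{0,k}\wedge f$. Therefore
$$\Lambda_\tau(f)=\pm\big\langle T|_P,\ e^{\tau\psi}\bar\partial\chi\wedge d\zeta\wedge dw\big\rangle.$$
For small $\varepsilon$, (5.1) gives $\operatorname{Re}\psi<-2\delta$ near $\operatorname{supp}T\cap\operatorname{supp}d\chi$. So $\Lambda_\tau(f)=O(\tau^le^{-2\delta\tau})$ for some $l$.

*Step 3: the functionals $e^{\delta\tau}\Lambda_\tau$ are not equicontinuous on $\mathcal Z$.*

By (5.1) and compactness there is $\sigma>0$ such that, with $\Omega=\{z\in B:u<\sigma\}$,
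$$\operatorname{Re}\phi\le\delta/2-c|Z|^2\quad\text{on }\Omega\cap P\cap\bar B_j.$$
Since $\bar\partial a_\tau=e^{\tau\phi}\bar\partial\chi\wedge d\bar\zeta$, it follows that
$$e^{-2\delta\tau/3}a_\tau\to0,\qquad e^{2\delta\tau}\bar\partial a_\tau\to0\qquad\text{in }C^\infty(\Omega\cap P).\tag{5.3}$$

The function $(\sigma-u)^{-1}+(R^2-|z|^2)^{-1}$ exhausts $\Omega$. By (B2), its complex Hessian has at least $N-q$ positive eigenvalues. Apply Theorem 2.3 to the structure sheaf and to the ideal sheaf of $P$. We find that $H^{q+1}(\Omega\cap P,\mathcal O)=0$, and that $H^q(\Omega,\mathcal O)\to H^q(\Omega\cap P,\mathcal O)$ is onto. Smooth $(0,q-1)$-forms extend from $\Omega\cap P$ to $\Omega$. Hence every smooth closed $(0,q)$-form on $\Omega\cap P$ is the pullback of one on $\Omega$.

Now use (5.3) and lift null sequences twice, by Theorem 2.2. First we get forms $b_\tau$ on $\Omega\cap P$ with
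$$\bar\partial b_\tau=\bar\partial a_\tau,\qquad e^{2\delta\tau}b_\tau\to0.$$
Then we get closed forms $f_\tau$ on $\Omega$ with
$$f_\tau|_P=a_\tau-b_\tau,\qquad e^{-2\delta\tau/3}f_\tau\to0.$$

By (B1) there is $\theta\in C^\infty(B)$, supported in $\Omega$ and equal to $1$ near $M\cap B$. The forms $f'_\tau=e^{-2\delta\tau/3}\theta f_\tau$ tend to $0$ in $\mathcal Z$. But $\Lambda_\tau(b_\tau)=O(e^{-2\delta\tau})$, so (5.2) gives, for large $\tau$,
$$|e^{\delta\tau}\Lambda_\tau(f'_\tau)|\ge c'e^{\delta\tau/3}\tau^{-q-k/2}\to\infty.$$

*Step 4: conclusion.* By Steps 2 and 3 and the Banach–Steinhaus theorem, the forms weakly exact in $B_j$ are a meagre subset of $\mathcal Z$. Every ball about $0$ contains some $B_j$. So $\mathcal Z_0$ is meagre, and $\mathcal Z/\mathcal Z_0\ne0$.

We finish with a variant of Laufer's argument (cf. [BHN1]). Multiplication by $z^1$ preserves $\mathcal Z$ and $\mathcal Z_0$. The operator $D=\partial/\partial z^1$ preserves $\mathcal Z$, and we check that it preserves $\mathcal Z_0$. By Cartan's formula, $D[M]^{0,k}=\bar\partial Y$, where $Y=(D\lrcorner[M])^{0,k-1}$ is carried by $M$. So $\hat f=\bar\partial S$ implies
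$$\widehat{Df}=\bar\partial(DS-Y\wedge f),$$
and $DS$ is exact off $M$ whenever $S$ is.

Thus $[D,z^1]$ is the identity on $\mathcal Z/\mathcal Z_0$. Taking traces shows that this nonzero space cannot have finite dimension. $\square$

### Proof of Theorem 5.3

Clearly (b) implies (c), and (c) implies (a) by Theorem 5.1. The remaining implication is a standard use of [AG]. Assume (a), and apply Lemma 4.1(b) with $\Gamma=\mathbb R^k$ and with $q-1$ in place of $q$. The exhaustion
$$A|z|^2-\log|\rho|^2+(R^2-|z|^2)^{-1}$$
of $B\setminus M$ has a complex Hessian with at least $N-(q+k-2)$ positive eigenvalues. Theorem 2.3 and (3.1) give (b). $\square$

### Proof of Theorem 5.4

Necessity is contained in Theorem 5.1. Assume $e^*(x_0)<n$. We combine a quantitative maximum principle (compare [HN1]) with the approximation operators of Baouendi and Treves [BT].

Write $M$ as $w=t+ih(\zeta,t)$, with $h(0)=0$ and $dh(0)=0$. Let $V$ be a small ball in the variables $x=(\zeta,t)$, such that on $\bar V$ we have $|dh|\le1/2$ and no Levi form is definite. Let $K\subset V$ be a closed ball about $0$.

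Put $X=(\operatorname{Re}\zeta,\operatorname{Im}\zeta,w)$, and let $D_1,\dots,D_{2n+k}$ be the vector fields on $M$ dual to the $dX_i$. The fields $\bar L_\alpha=\frac12(D_\alpha+iD_{n+\alpha})$ span $T^{0,1}M$. It suffices to show that $(u_\alpha)\mapsto\sum\bar L_\alpha u_\alpha$ maps $C^\infty(K)^n$ onto $C^\infty(K)$. With respect to the volume form $dX$, the transpose of this map is $-\bar L=(-\bar L_1,\dots,-\bar L_n)$, acting on $\mathcal E'(K)$.

We first claim that, if $U(\zeta,w)$ is smooth, and holomorphic in $w$, then
$$\sup_V|U|\le C\big(\sup_{\partial V}|U|+\|\bar LU\|_{C^1(\bar V)}\big).\tag{5.4}$$
We may assume that $\varphi=\log|U|^2+|\zeta|^2$ attains its maximum over $\bar V$ at an interior point $x$ with $U(x)\ne0$. There $d\varphi=d\rho_\lambda$ for some $\lambda$, and $\operatorname{Lev}\varphi\le\operatorname{Lev}\rho_\lambda$ on $T^{1,0}_xM$. So some $Z\in T^{1,0}_xM$ with $|d\zeta(Z)|=1$ satisfies
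$$0\ge\operatorname{Lev}\varphi(x;Z)=1+2\operatorname{Re}\Big(\frac{Z\bar ZU}{U}-\frac{ZU\cdot\bar ZU}{U^2}\Big),$$
where $Z$ is regarded as a constant vector field.

Let $a=\|\bar LU\|_{C^1}/|U(x)|$. Since $U$ is holomorphic in $w$, both $|\bar ZU/U|$ and $|Z\bar ZU/U|$ are at most $Ca$ at $x$. From $Z\varphi=0$ we get $|ZU/U|\le C(1+a)$. Hence $1\le C(a+a^2)$, which proves (5.4).

For $v\in\mathcal E'(V)$ and $0<\varepsilon\le1$ put
$$E_\varepsilon v(x)=(4\pi\varepsilon)^{-n-k/2}\int e^{-\sum(X_i(x)-X_i(x'))^2/4\varepsilon}\,v(x')\,dX(x').$$
The real part of the sum in the exponent is at least $\frac34|x-x'|^2$. As in [BT], $E_\varepsilon$ commutes with the $D_i$, and $E_\varepsilon v\to v$ in $\mathcal D'(V)$. Also $\partial_\varepsilon E_\varepsilon v=\Delta E_\varepsilon v$, where $\Delta=\sum D_i^2$.

Let $v\in\mathcal E'(K)$ with $\bar Lv\in H^{-s}$, and apply (5.4) to $E_\varepsilon v$. There is an integer $l\ge0$, depending only on $s$, such that for every $m$
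$$\sup_V|E_\varepsilon v|\le C\varepsilon^{-l}\|\bar Lv\|_{-s}+C_me^{-c/\varepsilon}\|v\|_{-m}.\tag{5.5}$$
In particular, $\bar Lv=0$ implies $v=0$. Taylor's formula in $\varepsilon$ reads
$$v=\sum_{i=0}^l\frac{(-\Delta)^i}{i!}E_1v+\frac{(-\Delta)^{l+1}}{l!}\int_0^1\varepsilon^lE_\varepsilon v\,d\varepsilon.$$
Taking $m$ large in (5.5), we see that $v\in H^{-2l-2}$. Taking next $m=2l+3$, we get
$$\|v\|_{-2l-2}\le C\big(\|\bar Lv\|_{-s}+\|v\|_{-2l-3}\big).$$
By Rellich's lemma and the injectivity of $\bar L$, the last term can be dropped. Theorem 2.2 now gives surjectivity. $\square$

## §6 Examples

**1.** Let $F:\mathbb C^n\to\mathbb C^l$ be holomorphic, of generic rank $q\ge1$, with $F(0)=0$ and $dF(0)=0$. The Levi form of $\{\operatorname{Im}w=|F(z)|^2\}$ vanishes at $0$, so the theorems of [HN2] give nothing there in positive degree. Here $e^*(0)=q$. Thus the lemma fails strongly in degree $q$, and all closed germs of higher degree are weakly exact.

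**2.** The second example shows that weak exactness cannot be replaced by exactness in Theorem 5.3.

**Theorem 6.1.** *Let $m\ge2$ and $n=16m+25$. There is a smooth hypersurface $M\subset\mathbb C^{n+1}$ through $0$, with $e(\xi)\le n-m$ for all $\xi$, on which some germ at $0$ of a smooth closed $(0,n-1)$-form has no distribution primitive.*

*Proof.* We take a tube $M=\{\operatorname{Im}w=\Phi(\operatorname{Im}z)\}$. Its Levi forms are the real multiples of the Hessian $\Phi''$.

*A periodic family of tori.* Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^2$, $\iota(\theta)=(e^{i\theta_1},e^{i\theta_2})$, and $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Choose a constant $1$-form $\ell$ and a loop $\gamma$ on $\mathbb T$ with
$$A^*\ell=\mu\ell,\quad\mu=(3+\sqrt5)/2,\qquad\int_\gamma\ell=1.$$
Take $b\in C_0^\infty(-1,1)$, positive on $[-\frac12,\frac12]$, and set
$$\iota_s(\theta)=\Big(\sum_{l\text{ even}}b(s-l)\iota(A^l\theta),\ \sum_{l\text{ odd}}b(s-l)\iota(A^l\theta)\Big)\in\mathbb R^8.$$
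Each sum has at most one nonzero term, and they do not both vanish. So $\iota_s$ is an embedding. Since $\iota_{s+2}=\iota_s\circ A^2$, the function $G(s,u)=\operatorname{dist}(u,\iota_s\mathbb T)^2$ is $2$-periodic in $s$.

For some $c>0$, on $\{G<4c\}$ the point of $\iota_s\mathbb T$ nearest to $u$ is $\iota_s(\Theta(s,u))$, with $\Theta$ smooth. There $G$ is smooth and $|\nabla_uG|=2\sqrt G$. Moreover $\Theta(s+2,u)=A^{-2}\Theta(s,u)$.

Take a smooth $\chi:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,c/2]$ and to $0$ on $[c,\infty)$. The $1$-form $\alpha=\chi(G/3)\,\Theta^*\ell$ is smooth on $\mathbb R\times\mathbb R^8$ and closed on $\{G<3c/2\}$. The shift $s\mapsto s+2$ multiplies it by $\mu^{-2}$. Hence $\alpha$ and all its derivatives are $O(\mu^{-s})$.

*The function $\Phi$.* Write $y=(p,\eta,v)\in\mathbb R\times\mathbb R^{16(m+1)}\times\mathbb R^8$. Split $\eta$ into blocks $\eta_i^\pm\in\mathbb R^{m+1}$, $1\le i\le8$. Let $Q=(Q_1,\dots,Q_8)$, with $Q_i(\eta)=|\eta_i^+|^2-|\eta_i^-|^2$. Put
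$$\pi_j(y)=(s,u)=\Big(j^7\big((p-1/j)^2+|\eta|^2\big),\ j^8\big(v-Q(\eta)\big)\Big).$$
Take $\beta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, let $\varepsilon_j=e^{-\sqrt j}$, and define
$$\Phi=\sum_{j\ge j_0}\varepsilon_j\,\beta\big(j^3(p-1/j)\big)\,\chi(G\circ\pi_j).$$
For $j_0\ge5$ the factors $\beta(j^3(p-1/j))$ have disjoint supports. On compact sets, each derivative of the $j$-th term is $O(j^C\varepsilon_j)$ for some $C$. So $\Phi$ is smooth.

*The Levi form.* At a point $y$, the Hessian $\Phi''$ vanishes on $\{dp=0\}$ unless, for some $j$, we have $\beta(j^3(p-1/j))\neq0$ and $c/2\le G\circ\pi_j\le c$. In that case there is a constant $C$, independent of $j$ and $y$, such that $|G_s|\le C$ and $|G_{u_i}|\ge1/C$ for some $i$.

For $Y\perp\eta$ let $X=(0,Y,Q'(\eta)Y)$. Then
$$\pi_j(y+tX)=\pi_j(y)+t^2\big(j^7|Y|^2,-j^8Q(Y)\big).$$
So, up to a real factor independent of $Y$, the value $\Phi''(X,X)$ equals
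$$G_s|Y|^2-j\,\nabla_uG\cdot Q(Y).$$
Choose $j_0>C^2$. Then this expression is definite, with opposite signs, on the two blocks $\eta_i^+$ and $\eta_i^-$. Each block meets $\eta^\perp$ in dimension at least $m$.

Thus $\Phi''$ has everywhere at least $m$ eigenvalues $\ge0$ and at least $m$ eigenvalues $\le0$. That is, $e\le n-m$.

*Violation of (2.1).* Let $\gamma_j$ be the loop $\{(1/j,0,j^{-8}\iota_0(\theta)):\theta\in\gamma\}$. Mollifying its current of integration at radius $j^{-9}$ gives a smooth closed $(n-1)$-form $\omega_j$ on $\mathbb R^n$. Put
$$\alpha_j=\pi_j^*\big(\beta(2s/j)\,\alpha\big),\qquad\tau_j=j/\varepsilon_j.$$
Every derivative of $\omega_j$ and $\alpha_j$ grows at most polynomially in $j$. For large $j$, on the $j^{-9}$-neighborhood of $\gamma_j$ we have $\Phi=\varepsilon_j$ and $d\alpha_j=0$. Hence $\int\omega_j\wedge\alpha_j=\pm1$.

On $\operatorname{supp}\alpha_j$ we have $0\le s\le j$. So there $|y|\le2/j$ and $\Phi=\varepsilon_j\chi(G\circ\pi_j)\in[0,\varepsilon_j]$. At a point of $\operatorname{supp}d\alpha_j$, either $s\ge j/2$ or $\Phi=0$. Therefore, for each multi-index $\kappa$,
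$$e^{\tau_j(\Phi-\varepsilon_j)}|\partial^\kappa d\alpha_j|\le C_\kappa j^{C_\kappa}(\mu^{-j/2}+e^{-j}).\tag{6.1}$$

Write $z=x+iy$, $t=\operatorname{Re}w$, and $dz=dz^1\wedge\dots\wedge dz^n$. Fix a cutoff $\chi_0(x,t)$ with small support, equal to $1$ near $0$. On $M$ set
$$f_j=e^{i\tau_j(w-i\varepsilon_j)}\omega_j,\qquad g_j=\chi_0\,e^{-i\tau_j(w-i\varepsilon_j)-j(z\cdot z+w^2)}\alpha_j\wedge dz\wedge dw.$$
The form $f_j$ defines a $\bar\partial_M$-closed $(0,n-1)$-form, and its exponential factor has modulus $1$ on its support. The support of $g_j$ lies in a prescribed neighborhood of $0$, if $\operatorname{supp}\chi_0$ is small and $j$ is large.

The form $\bar\partial_Mg_j$ has two terms, containing $d\alpha_j$ and $d\chi_0$ respectively. We estimate the first by (6.1) and the second by the Gaussian factor, noting that $j(|y|^2+\Phi^2)$ is bounded on $\operatorname{supp}\alpha_j$. For some $c_1>0$ and every $l$, we get
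$$\|f_j\|_{C^l}\|\bar\partial_Mg_j\|_{C^l}\le C_l\,j^{C_l}e^{2l\sqrt j-c_1j}.$$

On the other hand, $\omega_j\wedge\alpha_j$ has top degree in $y$. Integrating first in $(x,t)$ gives, for some $c_2>0$,
$$\Big|\int_Mf_j\wedge g_j\Big|=(\pi/j)^{(n+1)/2}+O(e^{-c_2j}).$$
So (2.1) cannot hold in degree $n-1$. $\square$

Testing solvability on tubes by pairing cycles with cocycles goes back to Treves [T], where the obstruction is a homology class of a sublevel set. The obstruction above is quantitative instead: it comes from the exponential growth of the powers of $A$. It should therefore be kept in mind when purely homological criteria are applied to tubes that are merely $C^\infty$.

## §7 Further remarks on the rate of shrinking

Following [HN2, §7], let $\kappa_q(r)$ be the supremum of the radii $r'$ such that every smooth closed $(0,q)$-form on $M\cap B(0,r)$ has a smooth primitive on $M\cap B(0,r')$. By [HN2, Theorem 7.2], $\kappa_q(r)\le Cr^{3/2}$ for small $r$ whenever $q=e(\xi_0)$ for some $\xi_0\in\dot H^0_0M$.

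**Theorem 7.1.** *Let $M=\{\operatorname{Im}w=|z_1|^2+(\operatorname{Re}z_2)^3-|z_3|^2\}\subset\mathbb C^4$. At $0$ the Poincaré lemma holds in degrees $1$ and $3$, and fails strongly in degree $2$. Moreover, there are $c,C>0$ such that for small $r$*
$$cr^{3/2}\le\kappa_1(r)\le Cr^{3/2}.$$

Here $e(\xi_0)=1$, and $\xi_0$ is a limit of nondegenerate codirections with $e=1$. So in Theorem 5.1 the upper limit cannot be replaced by $e(\xi_0)$, nor by an arbitrary limit value of $e$.

*Proof.* Since $e^*(0)=2$, only the lower bound for $\kappa_1$ remains to be proved.

Write $w=t+is$, $p=(z_2,z_3,w)$ and $\sigma(p)=s-(\operatorname{Re}z_2)^3+|z_3|^2$. One side of $M$ is $D=\{|z_1|^2>\sigma\}$. The map $(z_1,z_2,z_3,w)\mapsto(z_3,-z_2,z_1,-w)$ exchanges the two sides. By [AH], in a ball every smooth $\bar\partial_M$-closed form is the jump of $\bar\partial$-closed forms on the two sides, smooth up to $M$. So it is enough to treat $\bar D$.

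Let $\Pi(a,T)=\{|z_1|,|z_2|,|z_3|,|s|<a,\ |t|<T\}$.

*Claim. There are $K,\eta>0$ such that, for every $T>0$, each smooth closed $(0,1)$-form $f$ on $\bar D\cap\Pi(K,T+K)$ has a smooth primitive on $\bar D\cap\Pi(\eta,T)$.*

The dilation $(a^{3/2}z_1,az_2,a^{3/2}z_3,a^3w)$ preserves $D$. For $T=a^{-2}$ and small $a$, it maps the first box into $B(0,Ca)$, and the second onto a set containing $M\cap B(0,ca^{3/2})$. So the claim implies the theorem.

We use the Cauchy–Pompeiu formula in the following form. Let $\Delta$ be a disc and $O$ an open set of complex parameters. Let $F=F_0\,d\bar\zeta+\cdots$ be a closed $(0,1)$-form near $\bar\Delta\times O$, equal to $\bar\partial u$ near $\partial\Delta\times O$. Then
$$U(\zeta_0,\cdot)=\frac1{2\pi i}\int_{\partial\Delta}\frac{u\,d\zeta}{\zeta-\zeta_0}+\frac1{2\pi i}\int_\Delta\frac{F_0\,d\zeta\wedge d\bar\zeta}{\zeta-\zeta_0}\tag{7.1}$$
satisfies $\bar\partial U=F$ on $\Delta\times O$.

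*Extension across $\sigma=0$.* The mean of $(\cos\theta+\cos2\theta)^3$ is $3/4$. So there is a polynomial $W$ with
$$W(0)=0,\qquad\operatorname{Im}W(e^{i\theta})=(\cos\theta+\cos2\theta)^3-\tfrac34.$$
Put $L=31+\max_{|\zeta|\le1}|W|$ and
$$P=\{|z_2|<3,\ |z_3|<1,\ |t|<T+2L,\ |s|<2L\},\qquad P_-=P\cap\{\sigma<0\},$$
$$P'=\{|z_2|,|z_3|<\tfrac1{30},\ |t|<T+1,\ -L<s<\tfrac1{30}\}.$$

For $p\in P'$, the disc $(z_2+\zeta+\zeta^2,z_3,w+W(\zeta))$, $|\zeta|\le1$, lies in $P$. On its boundary,
$$\sigma\le\tfrac1{30}-\tfrac34+\tfrac{19}{30}+\tfrac1{30}<0.$$
If $s<1-L$, the whole disc lies in $P_-$. Since $P'\cap P_-$ is connected, averaging over these boundaries turns a holomorphic function on $P_-$ into one on $P'$ that agrees with it on $P'\cap P_-$.

*A primitive on a Hartogs figure.* Let $R^2=2L+28$, so that $\sigma<R^2$ on $P$, and take $K=5R+2L$. The set $\{R<|z_1|<5R\}\times P$ is Stein and lies in $D$, so $f=\bar\partial u_1$ there. Formula (7.1) gives a primitive $u_2$ of $f$ on $\{|z_1|<4R\}\times P_-$.

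Extend the holomorphic function $u_1-u_2$ as above, with $z_1$ as a parameter, and subtract the extension from $u_1$. The result glues with $u_2$ to a primitive $u_0$ of $f$ on
$$\mathcal H=\big(\{R<|z_1|<4R\}\times P'\big)\cup\big(\{|z_1|<4R\}\times(P'\cap P_-)\big).$$

*Reaching the boundary.* Fix $\eta>0$ with $(1+4R)\eta<1/30$. Consider the discs $\zeta\mapsto z+\zeta(1,0,0,b)$, $|\zeta|\le2R$, where $z=(z_1,p)$ and
$$|b|<2\eta,\quad|z_1|,|z_2|,|z_3|<\eta,\quad|t|<T,\quad-2<s<\eta.$$
Their boundaries lie in $\mathcal H$. If $s<-1$, the whole disc lies in $\mathcal H$. Let $\mathcal W$ be the open set of these $(b,z)$ for which the disc lies in $D$. It is connected, because lowering $s$ keeps a disc in $D$.

Apply (7.1) on these discs to $f$ and $u_0$, and set $\zeta_0=0$. We obtain a function $U(b,z)$ on $\mathcal W$ such that $\bar\partial U$ is the pullback of $f$ under $(b,z)\mapsto z$. Thus $\partial U/\partial\bar b=0$, and $\partial U/\partial b$ is holomorphic. For $s<-1$ we have $U=u_0(z)$. So $\partial U/\partial b=0$ throughout $\mathcal W$.

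Finally take $b=2i\bar z_1$. Along the corresponding disc, $|z_1|^2-\sigma$ exceeds its value at the center by $|\zeta|^2$. So the disc lies in $D$ when $z\in D$, and in $\bar D$ when $z\in\bar D$. The function $u(z)=U(2i\bar z_1,z)$ therefore solves $\bar\partial u=f$ in $D\cap\Pi(\eta,T)$. By (7.1) it is smooth up to $M$. $\square$
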